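\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
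\newcommand{\cK}{\mathcal K}

\title[The derived category of skew-gentle algebras]{The derived category of skew-gentle algebras: a complete numerical invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the derived classification of skew-gentle algebras. For gentle algebras the AG-invariant has to be supplemented by a greatest common divisor in genus one, and by a parity and an Arf invariant in higher genus. We prove that as soon as the surface has an orbifold point, the AG-invariant and the number of orbifold points form a complete derived invariant, up to the two coincidences $D_3=A_3$ and $\widetilde D_3=\widetilde A_{2,2}$. The result holds for graded algebras over any field. We also determine all the values taken by this invariant, and extend the classification to a class of infinite dimensional algebras containing the homologically smooth ones.
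\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. Tilting theory \cite{Hap,Ri} describes the derived equivalences between finite dimensional $k$-algebras, but it rarely tells whether two given algebras are derived equivalent. The best answer one can hope for is a finite list of integers, read off from the quiver with relations, which determines the derived category.

For gentle algebras such a list is now known. Avella-Alaminos and Geiss \cite{AAG} found a first part of it, the AG-invariant. Building on \cite{AG}, Amiot \cite{Am} showed that for surface algebras of the torus with one boundary component, the missing part is the greatest common divisor of the degrees of two curves. Her theorem was extended to all gentle algebras in \cite{APS,Op19}, using the classification of line fields of \cite{LP}, and then to graded gentle algebras in \cite{JSW,Op25}.

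Skew-gentle algebras \cite{GP} contain the gentle ones, and correspond to surfaces with orbifold points of order two \cite{AB,LSV}. Amiot and Br\"ustle \cite{AB} asked for a geometric description of derived equivalence in this class. In characteristic different from $2$, they answered the question for equivalences given by a $\Z_2$-invariant tilting object. Further equivalences come from Fukaya categories of orbifolds \cite{BSW,AP}. For arbitrary equivalences, only partial invariants seem to be known: the singularity category \cite{CL,LSV}, Hochschild cohomology \cite{BSSWW}, and, when the quivers have at least three vertices, the numbers of ordinary arrows and of special loops \cite{Xi}. The difficulty is that an equivalence need not respect the $\Z_2$-symmetry.

In this paper we treat arbitrary equivalences. We prove that two graded skew-gentle algebras, one of which has an orbifold point, are derived equivalent if and only if they have the same AG-invariant and the same number of orbifold points, with exactly two exceptions (Theorem~\ref{main}). Together with the gentle case, this classifies all skew-gentle algebras up to derived equivalence. The main new point is that these numbers are derived invariants. Their sufficiency can also be deduced from \cite{AB,BSW,LP} in characteristic different from $2$, and we give a direct proof valid over any field. We then determine which values occur (Proposition~\ref{values}) and pass to infinite dimensional algebras (Theorem~\ref{infinite}).

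\section{Preliminaries}

This section presents skew-gentle algebras as algebras of matrices and defines the numbers that enter the classification.

\subsection{Conventions}
The field $k$ is arbitrary. A graded algebra $A$ is $\Z$-graded, and is viewed as a dg algebra with zero differential. We write $\cD(A)$ for the derived category of right dg modules, $\per A$ for the subcategory of compact objects, and $\pvd A$ for the subcategory of objects with finite dimensional total cohomology. We put $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, and denote by $\chi(X,Y)$ its Euler characteristic and by $D$ the graded $k$-dual.

Two graded algebras are \emph{derived equivalent} if there is a $k$-linear triangle equivalence $\cD(A)\simeq\cD(A')$. Such an equivalence preserves $\per$ and $\pvd$. They are \emph{Morita equivalent} if some equivalence is given by a dg bimodule. For ungraded finite dimensional algebras, both notions amount to an equivalence of bounded derived categories \cite{Ri}.

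\subsection{Skew-gentle algebras and graphs}
Let $Q$ be a connected quiver, $I$ a set of paths of length two and $\mathrm{Sp}$ a set of loops, called special. Assume that $Q$ with the relations $I\sqcup\{\varepsilon^2,\ \varepsilon\in\mathrm{Sp}\}$ is a gentle bound quiver. Then $kQ/\langle I,\ \varepsilon^2-\varepsilon\rangle$ is a \emph{skew-gentle algebra}. It is finite dimensional. It is \emph{graded} by giving a degree to each arrow, the special loops having degree $0$. We use the following description, which combines the ribbon graphs of \cite{OPS,LSV} with the matrix algebras of \cite{BD}.

\begin{definition}
A \emph{graph} $\Gamma$ consists of a finite set $H$ of \emph{letters}, an involution $h\mapsto\bar h$ of $H$, a partition of $H$ into nonempty totally ordered sets called \emph{words}, and a function $f:H\to\Z$. A letter is \emph{special} if $h=\bar h$, and \emph{ordinary} otherwise. We always assume that the words, joined by the pairs $\{h,\bar h\}$, form a connected graph. The number of special letters is denoted by $o=o(\Gamma)$.
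\end{definition}

Put $U_h=kh$ for an ordinary letter $h$ and $U_y=ky^+\oplus ky^-$ for a special letter $y$, with $U_h$ in degree $f(h)$. For a word $v$ put $U_v=\bigoplus_{h\in v}U_h$, and let $U=\bigoplus_vU_v$ and $M=\prod_v\End_k(U_v)$. The graded algebra $A(\Gamma)\subset M$ consists of the maps such that
\begin{itemize}
\item[(A1)] $U_h$ is sent into the sum of $U_h$ and of the $U_{h'}$ with $h'$ after $h$ in the same word;
\item[(A2)] the components $U_h\to U_h$ and $U_{\bar h}\to U_{\bar h}$ agree if $h$ is ordinary, and the component $U_y\to U_y$ is a diagonal matrix if $y$ is special.
\end{itemize}
Write $A=A(\Gamma)$. Let $e_h\in A$ be the projection onto $U_h+U_{\bar h}$, and $P_h=e_hA$. The module $P_h$ is indecomposable if $h$ is ordinary, and $P_y=P_y^+\oplus P_y^-$ if $y$ is special. We fix $u_h\in U_h$ and $\varphi_h\in DU_h$ as follows: $u_h=h$ and $\varphi_h=h^*$ in the ordinary case, $u_y=y^++y^-$ and $\varphi_y=(y^+)^*-(y^-)^*$ in the special case.

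\begin{lemma}
The algebras $A(\Gamma)$ are exactly the graded skew-gentle algebras.
\end{lemma}

\begin{proof}
List the vertices along each maximal nonzero path of the gentle bound quiver, and add trivial paths so that each vertex occurs exactly twice. The two occurrences of a vertex with a special loop are consecutive, and we merge them into a special letter. The two occurrences of any other vertex give letters $h$ and $\bar h$. Choose $f$ so that the arrow from $h$ to the next letter $h'$ has degree $f(h')-f(h)$. Every graph arises in this way, up to adding a constant to $f$ on each word.

Send the vertices to the $e_h$, the special loop at $y$ to the projection onto $y^+$, and the arrow from $h$ to $h'$ to $u_{h'}\otimes\varphi_h$. The relations hold because $\varphi_y(u_y)=0$. The resulting morphism is onto, and both algebras have the same dimension.
\end{proof}

\subsection{Faces and winding numbers}
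Let $s(h)$ be the letter following $h$ in its word, the last letter being followed by the first. A \emph{face} is an orbit $c$ of the permutation $\pi(h)=\overline{s(h)}$. Put $\deg h=f(s(h))-f(h)$ if $h$ is not the last letter of its word, and $\deg h=f(s(h))-f(h)+2$ if it is. Let $m_c$ be the number of last letters in $c$, and put
\begin{equation}\label{winding}
w_c=\sum_{h\in c}(1-\deg h)=|c|-2m_c+\sum_{h\in c}\bigl(f(h)-f(\bar h)\bigr).
\end{equation}
The pair $(m_c,w_c)$ is the \emph{type} of $c$. The face is \emph{marked} if $m_c\geq1$, and is a \emph{puncture} otherwise. We denote by $\AG(\Gamma)$ the multiset of types of all faces.

Geometrically, $\Gamma$ is a ribbon graph whose vertices are the words, and each special letter is a leg ending at an orbifold point. The faces are the boundary components and punctures of its surface, $m_c$ is the number of marked points, and $w_c$ is the winding number, with the sign opposite to that of \cite{APS}. For an ungraded gentle algebra, the pairs $(m_c,m_c+w_c)$ form the invariant of \cite{AAG}.

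Let $g$ be the genus, $b$ the number of faces, and $n$ the number of indecomposable projective modules up to shift. There are $\sum_cm_c$ words and $n-2o$ ordinary pairs. Euler's formula and \eqref{winding} therefore give
\begin{equation}\label{euler}
n=\sum_c(m_c+1)+2g-2+2o,\qquad\qquad \sum_c(w_c-2)=4g-4+o.
\end{equation}
In particular $o$ and $\AG(\Gamma)$ determine $g$ and $n$.

\subsection{Derived invariant for gentle algebras}
The following theorem contains the main result of \cite{Am}. It is not used in our proofs.

\begin{theorem}[{\cite[Theorem 7.4]{APS}, see also \cite{LP,Op19}}]\label{gentle}
Two gentle algebras are derived equivalent if and only if they have the same AG-invariant and, in addition:
\begin{itemize}
\item for $g=1$, the same greatest common divisor of the numbers $w_c-2$ and of the winding numbers of two simple closed curves meeting once;
\item for $g\geq2$, line fields which are both orientable or both non-orientable, with the same Arf invariant when it is defined.
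\end{itemize}
\end{theorem}

In characteristic different from $2$, the same holds for graded gentle algebras by \cite[Theorem~B]{Op25} and \cite{LP}.

\section{Derived invariant in the case $o\geq1$}

Our goal in this section is the following theorem, which covers all the pairs of graphs left aside by the gentle case.

\begin{theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be graphs with $o(\Gamma)\geq1$. The following are equivalent:
\begin{enumerate}
\item $A(\Gamma)$ and $A(\Gamma')$ are derived equivalent;
\item $A(\Gamma)$ and $A(\Gamma')$ are Morita equivalent;
\item either $o(\Gamma)=o(\Gamma')$ and $\AG(\Gamma)=\AG(\Gamma')$, or $o(\Gamma')=0$ and we are in one of the two cases
\begin{align*}
&o(\Gamma)=1,&&\AG(\Gamma)=\{(2,-1)\},&&\AG(\Gamma')=\{(4,-2)\}&&(D_3=A_3),\\
&o(\Gamma)=2,&&\AG(\Gamma)=\{(1,0)\},&&\AG(\Gamma')=\{(2,0),(2,0)\}&&(\widetilde D_3=\widetilde A_{2,2}).
\end{align*}
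\end{enumerate}
\end{theorem}

The proof is completed in Subsection~\ref{sec:proof}. We first bring every graph to a normal form by Morita equivalences. For the converse, we recover the marked faces from the Serre functor and the punctures from the singularity category. This misses only the faces of type $(1,0)$. Their number and the number $o$ are then determined by \eqref{euler} and the trace of the Coxeter transformation.

\subsection{Slides}
Let $h$ be a letter, not last in its word, let $h'=s(h)$, and assume that $h''=\overline{h'}$ is different from $h$. The \emph{slide} of $h$ along $h'$ moves $h$ to the immediate right of $h''$, and replaces $f(h)$ by $f(h)+1+f(h'')-f(h')$. Both $h$ and $h'$ may be special. For gentle algebras, moves of this kind are well known; compare \cite{BM,HKK}.

\begin{lemma}\label{slidefaces}
A slide preserves $o$ and the faces with their types. For each word, it preserves the face containing its last letter.
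\end{lemma}

\begin{proof}
Let $h^-=s^{-1}(h)$. If $h^-=h''$, then $\pi$ and $\deg h+\deg h''$ are unchanged, and $h$ and $h''$ lie on the same face. Otherwise $h''$ leaves its place after $h$ in the cycles of $\pi$, and is inserted after $h^-$. The new degrees of $h^-$, $h''$ and $h$ are
\[\deg h^-+\deg h,\qquad 1-\deg h,\qquad \deg h+\deg h''-1.\]
So in \eqref{winding}, $h$ now contributes what $h$ and $h''$ did, while $h^-$ and $h''$ contribute what $h^-$ did. In both cases, the only possible change of last letter is from $h''$ to $h$.
\end{proof}

\begin{lemma}\label{slide}
If $\Gamma'$ is obtained from $\Gamma$ by a slide, then $A(\Gamma')$ is Morita equivalent to $A=A(\Gamma)$.
\end{lemma}

\begin{proof}
For each basis vector $\beta$ of $U_h$, let $e_\beta$ be the primitive idempotent fixing $\beta$. Let $a_\beta\in e_{h'}Ae_\beta$ send $\beta$ to $u_{h'}$ and kill the other basis vectors. Let $T_\beta$ be the twisted complex $e_\beta A\to P_{h'}$ with differential $a_\beta$, the second term being shifted so that $a_\beta$ has degree $1$. Since $e_h\neq e_{h'}$, the object $T=(1-e_h)A\oplus\bigoplus_\beta T_\beta$ generates $\per A$. By \cite{Ke94} it suffices to show that the dg algebra $E=\End_A(T)$ is quasi-isomorphic to $A(\Gamma')$.

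Write $V=T\otimes_AU=\bigoplus_{l\in H}V_l$. We have $V_l=U_l$, except that $V_{h'}$ and $V_{h''}$ contain one extra shifted copy of $U_{h'}$, respectively $U_{h''}$, for each $\beta$. The differential $\delta$ sends $\beta$ to the vector $u_{h'}$ of the corresponding copy, and kills the other basis vectors. The algebra $E$ consists of the endomorphisms of $V$ satisfying (A1) and (A2). Here (A2) means, for a special letter $y$, that the component $V_y\to V_y$ preserves the decomposition $V_y^+\oplus V_y^-$.

The subcomplex $N=V_h\oplus\delta V_h$ is contractible. Let $R$ be the algebra of diagonal matrices in $\End(V_h)$, acting on both summands of $N$ through $\delta$. Let $E'\subset E$ be the dg subalgebra of maps which preserve $N$ and act on it by an element of $R$.

\emph{Step 1: the inclusion $E'\to E$ is a quasi-isomorphism.}
Every linear map $\delta V_h\to V_{h'}$ extends to an endomorphism of $V_{h'}$ allowed by (A2). For special $h'$, this is because $\delta V_h$ projects injectively to both $V_{h'}^+$ and $V_{h'}^-$. So the restrictions to $N$ of the elements of $E$ are all the maps satisfying (A1) whose component $V_h\to V_h$ lies in $R$. Let $V_{\geq h}$ be the sum of the $V_l$ with $l$ equal to or after $h$ in its word. Then $E/E'$ is an extension of $\Hom(N,V_{\geq h}/N)$ by the complex
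\[\bigl(R\oplus\End(\delta V_h)\bigr)/R\xrightarrow{\ \sim\ }\Hom(V_h,\delta V_h).\]
Both are acyclic.

\emph{Step 2: the kernel of $E'\to\End(V/N)$ is acyclic.}
Let $\psi\in E'$ have image in $N$. Its component $V_{h'}\to V_{h'}$ vanishes. Indeed, if $h'$ is ordinary, it agrees with the component at $h''\notin\{h,h'\}$, and if $h'$ is special, we use $\delta V_h\cap V_{h'}^\pm=0$. So $\psi$ acts on $N$ by $0\in R$. It follows that the kernel is $\Hom(V_{<h},N)$, where $V_{<h}$ is the sum of the $V_l$ with $l$ before $h$. This complex is contractible.

\emph{Step 3: the image is $A(\Gamma')$.}
The complex $V/N$ has zero differential. It is obtained from $U$ by removing $U_h$ and adding at the position $h''$ a space $U_h'$, spanned by one vector of degree $f(h)+1+f(h'')-f(h')$ for each $\beta$. The components of elements of $E'$ from one position of $V/N$ to a later one are arbitrary. If $\psi\in E'$ acts on $N$ by $\lambda\in R$, then (A2) forces its component at the position $h''$ to act on $U_h'$ by $\lambda$. When $h$ is ordinary, $\lambda$ is also its component at $\bar h$. The component $U_{h''}\to U'_h$ is arbitrary, and the remaining diagonal components are subject only to (A2). These are the conditions defining $A(\Gamma')$.
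\end{proof}

Adding a constant to $f$ on a word does not change $A(\Gamma)$. Adding a constant to $f$ on $\{h,\bar h\}$ amounts to shifting $P_h$. We call two graphs \emph{equivalent} if they are related by these two operations, slides and inverse slides. Equivalent graphs have Morita equivalent algebras, and the same $o$ and $\AG$.

\subsection{Normal form}
We write $\ell^m$ for a sequence of $m$ ordinary letters $\ell$ such that each $\bar\ell$ forms a word by itself.

\begin{proposition}\label{normal}
Let $v_0$ be a word of $\Gamma$, and let $(m_0,w_0)$ be the type of the face of its last letter. List the types $(m_i,w_i)$, $1\leq i<b$, of the other faces in any order. Then $\Gamma$ is equivalent to a graph whose words are
\begin{equation}\label{nf}
y_1\cdots y_o\ \prod_{i=1}^g\bigl(p_iq_i\bar p_i\bar q_i\bigr)\ \prod_{i=1}^{b-1}\bigl(z_i\,\ell^{m_i}\,\bar z_i\bigr)\ \ell^{m_0-1}
\end{equation}
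and the one-letter words $\bar\ell$, with $f(\bar z_i)-f(z_i)=1-w_i$. If $o\geq1$ or $g=0$, one can moreover assume that $f$ vanishes except on the $\bar z_i$.
\end{proposition}

\begin{proof}
The first part follows the classical classification of surfaces. Choose a spanning tree with root $v_0$, and treat the other words by decreasing distance to the root. In each of them, slides and inverse slides along the tree edge leading to the root remove all the other letters. In the end, all words but $v_0$ have one letter.

Let $x$ and $\bar x$ lie in $v_0$. Successive slides move any subword that stands immediately to the left of $x$, and does not contain $\bar x$, to the immediate right of $\bar x$. Call \emph{piece} a subword of the form $y$ (special), $pq\bar p\bar q$ or $z\ell^m\bar z$. A letter standing to the left of a piece can be slid to its right, in one step, or in four steps for $pq\bar p\bar q$. So pieces can be moved freely. Move the special letters to the front. If the rest has the form $\cdots pXqY\bar pZ\bar q\cdots$, then $X$, $Y$ and $Z$ can be moved to the right of $\bar q$, in one, two and three steps. This creates a piece, which we move to the front. When no two remaining pairs cross, an innermost pair bounds a piece $z\ell^m\bar z$, which we also move to the front. Repeating this, we reach the shape \eqref{nf}.

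The letter $z$ of a piece $z\ell^m\bar z$, together with its letters $\ell$ and their partners, forms a face of type $(m,1+f(z)-f(\bar z))$. All the letters that are not in such a face form one more face. By Lemma~\ref{slidefaces} the exponents and degrees are as stated.

It remains to make the differences $f(p_i)-f(\bar p_i)$ and $f(q_i)-f(\bar q_i)$ vanish when $o\geq1$. The letter $y=y_o$ can slide past any piece $pq\bar p\bar q$, in both directions, without changing $f$ on the other letters. Consider the two sequences of moves
\[
y\,pq\bar p\bar q\to p\,y\,q\bar p\bar q\to pq\bar p\bar q\,y,\qquad\qquad
pq\bar p\bar q\,y\to pq\bar p\,y\,\bar q\to y\,pq\bar p\bar q .
\]
In each of them, the first move takes a letter across $y$ and the second moves $y$. Apart from $f(y)$, the first sequence only decreases $f(p)$ by $1$, and the second only increases $f(\bar q)$ by $1$. These sequences and their inverses give any value to the two differences.
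\end{proof}

From now on, graphs are in the form \eqref{nf} whenever this is convenient. We call $\Gamma$ \emph{Dynkin} if $g=0$, $b=1$ and $o\leq1$. In that case \eqref{nf} gives a path algebra of type $A_{m-1}$ if $o=0$ and of type $D_{m+1}$ if $o=1$, where $m=m_0$, $D_2=A_1\times A_1$ and $D_3=A_3$.

\subsection{The Serre functor}
Let $A=A(\Gamma)$, $\nu=-\lten_ADA$ and $\tau=\nu[-1]$. For a word $v$, let $L_v$ be the right module $DU_v$, and put $F_vX=X\lten_AU_v$. Then $\Hom^*(X,L_v)=DH^*(F_vX)$. The next lemma is an algebraic form of the fact, known for gentle algebras \cite{OPS}, that $\tau$ rotates the endpoints of curves.

\begin{lemma}\label{triangle}
There is an autoequivalence $\sigma$ with $\sigma^2\simeq\mathrm{id}$ and $F_v\sigma\simeq F_v$, which exchanges $P_y^+$ and $P_y^-$ for each special $y$ and fixes the other $P_h$, and a triangle
\begin{equation}\label{tri}
\tau X\longrightarrow\sigma X\longrightarrow X\lten_AM=\bigoplus_vF_vX\otimes_kL_v\longrightarrow\nu X .
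\end{equation}
\end{lemma}

\begin{proof}
Let $J\in M$ exchange $y^+$ and $y^-$ for each special $y$, and act on each ordinary $U_h$ by a sign $J_h$, chosen so that $(-1)^{f(h)}J_h+(-1)^{f(\bar h)}J_{\bar h}=0$. Then $J^2=1$ and $JA=AJ$, and the supertrace on $U$ vanishes on $JA$. The form $\str(xx')$ identifies the graded bimodules $M$ and $DM$. So we get a surjection $M\to DA$ whose kernel contains $JA$. Counting matrix entries gives $\dim M=2\dim A$. Hence
\[0\to JA\to M\to DA\to0\]
is an exact sequence of graded bimodules. Take $\sigma=-\otimes_AJA$.
\end{proof}

We write $v\in c$ when the last letter of the word $v$ lies on the face $c$.

\begin{lemma}\label{boundary}
The modules $L_v$ are perfect, and $\nu$ is a Serre functor on $\per A$. For each marked face $c$, there are a cyclic permutation $\rho$ of the $m_c$ words $v\in c$ and integers $d_v$ with $\sum_{v\in c}d_v=w_c+m_c$, such that:
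\begin{enumerate}
\item $\Hom^*(L_v,\bigoplus_{v'}L_{v'})$ has a basis formed by the identity and a morphism $x_v:L_v\to L_{\rho v}[d_v]$;
\item $\nu L_v\simeq L_{\rho v}[d_v]$, and hence $\tau^{m_c}L_v\simeq L_v[w_c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a letter $h$ of $v$, let $L_{<h}\subset L_{\leq h}\subset L_v$ be the submodules of linear forms supported on the letters before $h$, with $h$ excluded or included. Up to shifts, there is an exact sequence
\begin{equation}\label{syz}
0\to L_{<\bar h}\xrightarrow{\ u_{\bar h}\otimes-\ }P_h\xrightarrow{\ \varphi_h\circ-\ }L_{\leq h}\to0 .
\end{equation}
Let $h_0$ be the last letter of $v$, and put $h_i=\pi^{-i}(h_0)$, so that $s(h_{i+1})=\bar h_i$. Let $l\geq0$ be minimal such that $\bar h_l$ is the first letter of a word. This word is by definition $\rho v$, and its last letter is $h_{l+1}$. Splicing the sequences \eqref{syz}, we get a resolution $P_{h_l}\to\dots\to P_{h_0}$ of $L_v$, with differentials $u_{\bar h_i}\otimes\varphi_{h_{i+1}}$.

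After tensoring with $U$, each term has dimension $2$ and each differential has rank $1$. So the cohomology has dimension $2$. One class comes from $U_{h_0}\subset U_v$ and has degree $0$. The other is $u_{\bar h_l}\in U_{\rho v}$ and has degree $-d_v$, where
\begin{equation}\label{dv}
d_v=l+\sum_{i=0}^l\bigl(f(h_i)-f(\bar h_i)\bigr).
\end{equation}
This proves (1), and \eqref{winding} gives the sum of the $d_v$.

We now have $L_v\lten_AM\simeq L_v\oplus L_{\rho v}[d_v]$. The composition of $\sigma L_v\to L_v\lten_AM$ with the action map $L_v\lten_AM\to L_v$ is an isomorphism. So \eqref{tri} gives (2).

By \eqref{tri}, $\nu$ preserves $\per A$. Because of the duality $\Hom(Y,\nu X)\simeq D\Hom(X,Y)$, valid for $X$ perfect and any $Y$, it is fully faithful on $\per A$. Its image is thick and contains $DA$ and the $L_v$. Hence it contains $\sigma A\simeq A$.
\end{proof}

Let $K(A)$ be the quotient of $K_0(\per A)$ by the classes $\xi$ such that $\chi(\xi,Y)=0$ for all $Y\in\pvd A$. It is a derived invariant. The Euler form descends to it by Serre duality, and $\tau$ acts on it by \eqref{tri}. For gentle algebras, the formula below can be read from the Coxeter polynomial computed in \cite{JM}.

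\begin{lemma}\label{trace}
The group $K(A)$ is free of rank $n$, with basis the indecomposable projectives, and
\[\tr\bigl(\tau\mid K(A)\bigr)=n-2o-\sum_cm_c+\sum_{c,\ m_c=1}(-1)^{w_c}.\]
\end{lemma}

\begin{proof}
Let $P_i$ and $S_i$ be the indecomposable projective and simple modules. The algebra $A$ has a second grading, by the distance between letters in a word, whose degree zero part is $k^n$. For $Y\in\pvd A$, let $A$ act on $Y\otimes k[t]$, an element $a$ of weight $j$ acting as $at^j$. If $X$ is perfect, then $\RHom(X,Y\otimes k[t])$ is a perfect complex of $k[t]$-modules. Comparing its Euler characteristics at $t=1$ and $t=0$ gives $\chi(X,Y)=\sum_i\chi(X,S_i)\chi(P_i,Y)$. So the $P_i$ span $K(A)$, and they are independent since $\chi(P_i,S_j)=\delta_{ij}$.

By \eqref{tri}, we have $[\tau X]=[\sigma X]-\sum_v\chi(X,L_v)[L_v]$. The trace of $\sigma$ is $n-2o$. Finally, $\chi(L_v,L_v)$ equals $1$ if $v\in c$ with $m_c\geq2$, and $1-(-1)^{w_c}$ if $m_c=1$.
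\end{proof}

\subsection{Recovering the marked faces}
The idea of reading marked faces from the periodicity of $\tau$ goes back to \cite{AAG}; see also \cite{GZ}. We need to separate them from the other periodic objects, some of which now have period two.

An indecomposable $X\in\per A$ is \emph{periodic} if $\tau^pX\simeq X[q]$ for some $p\geq1$ and $q\in\Z$. A \emph{block} is a class of periodic indecomposables for the equivalence relation generated by $\Hom^*(X,Y)\neq0$. Derived equivalences send blocks to blocks. Put
\[\cB_c=\thick(L_v,\ v\in c),\qquad \cK=\{X\in\per A\mid F_vX=0\text{ for all }v\}.\]
By Lemma~\ref{boundary} and Serre duality, these subcategories are pairwise orthogonal. For $X\in\cK$, the triangle \eqref{tri} gives $\tau X\simeq\sigma X$, so $\tau^2X\simeq X$.

\begin{lemma}\label{blocks}
Each $\cB_c$ is the thick subcategory generated by a block. All the other blocks lie in $\cK$.
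\end{lemma}

\begin{proof}
The $L_v$ with $v\in c$ are periodic, and are linked by the $x_v$. So it suffices to show that a periodic indecomposable $X$ lies in $\cK$ or in $\cB=\bigoplus_c\cB_c$.

Put $\Theta=\tau\sigma$. By \eqref{tri}, each $Y\in\per A$ has a morphism $\theta_Y:\Theta Y\to Y$ whose cone lies in $\cB$ and vanishes only if $Y\in\cK$. The Serre functor commutes with $\sigma$, so $\Theta^{2p}X\simeq X[2q]$. Composing $2p$ of the morphisms $\theta$, we get a homogeneous element $\psi$ of the finite dimensional algebra $\Hom^*(X,X)$, whose cone lies in $\cB$. Since $X$ is indecomposable, $\psi$ is nilpotent or invertible. If $\psi^j=0$, then $X$ is a summand of the cone of $\psi^j$, so $X\in\cB$. If $\psi$ is invertible, then $\theta_X$ is a split epimorphism between indecomposables. It is then invertible, and $X\in\cK$.
\end{proof}

\begin{lemma}\label{strings}
Assume that $\Gamma$ is not Dynkin, and let $c$ be a marked face. Then $K_0(\cB_c)$ is free with basis the $[L_v]$, $v\in c$. Moreover $\cB_c$ has infinitely many indecomposables up to shift.
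\end{lemma}

\begin{proof}
Write $(m,w)$ for the type of $c$. Let $C$ be a strictly unital minimal $A_\infty$-model of the derived endomorphism algebra of $\bigoplus_{v\in c}L_v$, so that $\cB_c\simeq\per C$ (see \cite{Ke01}). We claim that all products $\mu_q(x_{\rho^{q-1}v},\dots,x_v)$ with $q\geq2$ vanish.

Such a product can have a nonzero component on an identity only if $q=jm$, and on $x_v$ only if $q=jm+1$, with $j\geq1$. Comparing degrees gives $jw=-2$ in the first case and $jw=-1$ in the second. If $b=1$, this is impossible, because $w=4g-2+o\geq0$. If $b\geq2$, then by connectedness there is a letter $h\in c$ with $\bar h\notin c$. The indicator function of $h$ defines an auxiliary grading of $A$ and of the $L_v$, and $C$ can be chosen so that its products preserve this grading. By the computation giving \eqref{dv}, the auxiliary degrees of the $x_v$, $v\in c$, add up to $1$. This forces $j=0$, and the claim follows.

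So $C$ is the radical square zero algebra of a graded cyclic quiver with $m$ vertices. A one-sided twisted complex over $C$ is homotopy equivalent to one with radical differential, and the latter is the same as a finite dimensional nilpotent graded representation of the cyclic quiver. It is thus a sum of strings $L_v\to L_{\rho v}\to\dots\to L_{\rho^jv}$, with suitable shifts. Modulo a nilpotent ideal, the endomorphism ring of a string is that of a uniserial representation, so it is local. Hence twisted complexes form a Krull--Schmidt category, which is all of $\per C$. Applying $-\lten_CC/\operatorname{rad}C$ shows that the $[L_v]$ are independent, and that strings of different lengths are not isomorphic.
\end{proof}

The next lemma determines when a block in $\cK$ can imitate a face of type $(2,0)$.

\begin{lemma}\label{accident}
Let $\Gamma$ be in the form \eqref{nf}. Suppose that a block contained in $\cK$ has an object $X$ with $\Hom^*(X,X)=k$, such that the class in $K(A)$ of each object of the block is an integral combination of $[X]$ and $[\tau X]$. Then $(g,b,o)=(0,1,2)$.
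\end{lemma}

\begin{proof}
Put $\epsilon_y=[P_y^+]-[P_y^-]$. For $Z\in\per A$, let $\zeta_y(Z)$ be the coefficient of $[P_y^+]$ in $[Z]$ minus that of $[P_y^-]$. Checking on projectives, we get
\[\chi(\epsilon_y,Z)=\zeta_y(Z),\qquad [Z]-[\sigma Z]=\sum_y\zeta_y(Z)\epsilon_y,\qquad\chi(\epsilon_y,\epsilon_{y'})=2\delta_{yy'}.\]
Let $\xi=[X]-[\sigma X]$. Since $\sigma X\simeq\tau X$ and $\tau^2X\simeq X$, Serre duality gives $\chi(\xi,\xi)=4$. Hence $\xi=\pm\epsilon_y\pm\epsilon_{y'}$ for two distinct special letters $y$ and $y'$. An indecomposable $Z\in\cK$ with $\chi(\xi,Z)\neq0$ belongs to the block, so
\begin{equation}\label{comb}
[Z]=\alpha[X]+\beta[\sigma X]\quad\text{and}\quad[Z]-[\sigma Z]=(\alpha-\beta)\xi\qquad\text{for some }\alpha,\beta\in\Z.
\end{equation}

We apply this to the following twisted complexes, with any choice of signs:
\[Z_{ij}=\bigl(P_{y_i}^\pm\to P_{y_j}^\pm\bigr)\quad(i<j),\qquad\qquad Z_x=\bigl(P_{y_1}^\pm\oplus P_{y_2}^\pm\to P_x\bigr).\]
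Here $x$ and $\bar x$ are ordinary letters which both lie in the word \eqref{nf}. The differentials are the matrix units $y_i^\pm\mapsto y_j^\pm$ for $Z_{ij}$, and $y_1^\pm\mapsto x$, $y_2^\pm\mapsto\bar x$ for $Z_x$. Both complexes become acyclic after tensoring with $U$, so they lie in $\cK$. Their terms are distinct indecomposable projectives, on which a closed endomorphism acts by scalars modulo the radical. Commutation with the differential forces these scalars to be equal. So both complexes are indecomposable.

If there is a third special letter $y''$, then the complex $Z_{ij}$ on $y$ and $y''$ satisfies $\chi(\xi,Z_{ij})=\pm1$ and contradicts \eqref{comb}. So $o=2$. Choose the signs in $Z=Z_{12}$ so that $[Z]-[\sigma Z]=\xi$. Then $\chi(\xi,Z)=2$, and \eqref{comb} holds with $\alpha-\beta=1$, so that $\alpha+\beta\neq0$. The classes $[X]$ and $[\sigma X]$ have the same coefficient on each ordinary $[P_h]$, and $[Z]$ has coefficient $0$. So these coefficients all vanish.

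If a letter $x$ as above existed, the same choice of signs for $Z_x$ would express $[Z_x]$ as a combination of $[X]$ and $[\sigma X]$, although it involves $[P_x]$. Hence there is no such $x$, which means that $g=0$ and $b=1$.
\end{proof}

\subsection{Recovering the punctures}
For ungraded algebras the next proposition follows from \cite{Kal,CL}. In the graded case the winding numbers can be zero or negative, and a further argument is needed.

\begin{proposition}\label{punctures}
The multiset of winding numbers of the punctures is a derived invariant.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebra $\Lambda=k[x]/(x^2)$ with $|x|=1-w$.}
The sequence $0\to x\Lambda\to\Lambda\to k\to0$ gives a morphism $t:k\to k[w]$ with cone $\Lambda[1]$. The algebra $O=\Hom^*(k,k)$ is $k[t]$ if $w\neq0$, and $k[[t]]$ if $w=0$.

We claim that $\pvd\Lambda=\thick(k)$. For $X\in\pvd\Lambda$, the operator $t$ on $H^*(X\lten_\Lambda k)$ is locally nilpotent with finite dimensional kernel. So the dual $O$-module $\Hom^*(X,k)$ is finitely generated. Its generators define a map from $X$ to a finite sum of shifts of $k$. The cone $X'$ of this map has $\Hom^*(X',k)$ free of finite rank, since $O$ is a graded principal ideal domain. Repeating the construction with a basis, we get a cone $X''$ with $\Hom^*(X'',k)=0$. Then $\Hom^*(X'',D\Lambda)=0$, so $X''=0$. This proves the claim.

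For $P$ perfect, $t$ acts nilpotently on $\Hom^*(P,k)$. So a power of $t$ factors through any morphism $k\to Y$ with perfect cone. Therefore the graded endomorphism ring of $k$ in $\pvd\Lambda/\per\Lambda$ is the graded field $O[t^{-1}]$.

\emph{Step 2: generators.}
Take $\Gamma$ in the form \eqref{nf}, and move the pieces $z\bar z$ of the punctures to the end of the word. For such a puncture $c$, put $e_c=e_z$. Then $\Lambda_c=e_cAe_c$ is the algebra of Step 1 with $w=w_c$, and both $e_cA$ and $Ae_c$ are free of finite rank over it. Put $T_c=k\otimes_{\Lambda_c}e_cA$. We show, by induction on the number of punctures, that $\per A$ and the $T_c$ generate $\pvd A$ as a thick subcategory.

Suppose that there is no puncture. Then \eqref{syz} gives a finite resolution of every $L_{\leq h}$. The radical of an indecomposable projective is a sum of such modules, so $A$ has finite graded global dimension. For $X\in\pvd A$, lifting a projective cover of $H^*X$ to a map into $X$ and taking the cone lowers the projective dimension of the cohomology. So $X$ is perfect.

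Otherwise, let $c$ correspond to the last piece and put $e=e_c$, so that $(1-e)Ae=0$. For $X\in\pvd A$, the object $Xe\lten_{\Lambda_c}eA$ lies in $\thick(T_c)$ by Step 1. The cone of its natural map to $X$ comes from $\pvd A_0$, where $A_0=A/AeA$ is the algebra of the graph without the last piece. As $A_0=(1-e)A$ is a projective $A$-module, the induction hypothesis applies.

\emph{Step 3: the quotient $\mathcal S=\pvd A/\per A$.}
The adjoint functors $-\otimes_{\Lambda_c}e_cA$ and $X\mapsto Xe_c$ preserve $\per$ and $\pvd$, so they induce adjoint functors between the quotients. The $\Lambda_c$-module $T_{c'}e_c$ is $k$ if $c'=c$, and is free otherwise. So the $T_c$ are pairwise orthogonal in $\mathcal S$, and their endomorphism rings are the graded fields of Step 1. By Step 2, every object of $\mathcal S$ is then a sum of shifts of the $T_c$. Thus the punctures correspond to the indecomposables of $\mathcal S$ up to shift. The integers $i$ such that $T_c[i]\simeq T_c$ in $\mathcal S$ form the group $w_c\Z$.

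It remains to find the sign of $w_c\neq0$. For $P\in\per A$ and $Y\in\pvd A$, both $\Hom^*(P,Y)$ and $\Hom^*(Y,P)$ are finite dimensional, the latter because $P$ is in the image of $\nu$. So if $X\in\pvd A$ is isomorphic to a shift of $T_c$ in $\mathcal S$, then for large $|i|$ the space $\Hom(X,X[i])$ is the degree $i$ part of $\Hom^*(T_c,T_c)=k[t]$. It is nonzero for infinitely many positive $i$ exactly when $w_c>0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is clear.

\smallskip
$(3)\Rightarrow(2)$. If $o$ and $\AG$ agree, then so does $g$, by \eqref{euler}. Choose in each graph a root word on a face of the same type. Proposition~\ref{normal} then brings $\Gamma$ and $\Gamma'$ to the same graph. In the two exceptional cases $g=0$, so the proposition applies to both graphs, and it suffices to compare one representative on each side. The word $y\ell$ and the word $\ell\ell$ followed by a third letter $\ell$ give path algebras of type $A_3$, which are derived equivalent. The word $y_1y_2$ gives the path algebra of a square with two sources and two sinks. This algebra is also gentle, with two faces of type $(2,0)$.

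\smallskip
$(1)\Rightarrow(3)$. Put both graphs in the form \eqref{nf}, and let $\Phi:\cD(A)\to\cD(A')$ be an equivalence. The argument below is symmetric in $\Gamma$ and $\Gamma'$, and does not use $o(\Gamma)\geq1$.

If one graph is Dynkin, its perfect category has finitely many indecomposables up to shift. So the other is Dynkin too, by Lemma~\ref{strings}. The Dynkin diagrams then agree \cite{Hap}, and the only coincidence between the $A_{m-1}$ and the $D_{m+1}$ is $A_3=D_3$. We now assume that neither graph is Dynkin.

Let $c$ be a marked face of $\Gamma$. By Lemma~\ref{blocks}, there are two possibilities.
\begin{itemize}
\item[(a)] We have $\Phi(\cB_c)=\cB_{c'}$ for a marked face $c'$ of $\Gamma'$. Then $m_c=m_{c'}$ by Lemma~\ref{strings}. Choose $v\in c$ and $v'\in c'$ with $\Hom^*(\Phi L_v,L_{v'})\neq0$. Applying $\tau^{m_c}$ shows that this finite dimensional graded space is isomorphic to its shift by $w_{c'}-w_c$. So $c$ and $c'$ have the same type.
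\item[(b)] The category $\Phi(\cB_c)$ lies in the subcategory $\cK$ of $\per A'$. Then $\tau^2L_v\simeq L_v$ for $v\in c$. By Lemmas~\ref{boundary} and~\ref{strings}, the type of $c$ is $(1,0)$ or $(2,0)$. If it is $(2,0)$, then Lemma~\ref{accident} applies to $X=\Phi L_v$, and $\Gamma'$ has $(g,b,o)=(0,1,2)$.
\end{itemize}

\emph{Case 1: neither graph has $(g,b,o)=(0,1,2)$.} By (a), (b) and Proposition~\ref{punctures}, $\AG(\Gamma)$ and $\AG(\Gamma')$ can differ only in the number $r$ of faces of type $(1,0)$. Write $\Delta$ for the difference between the values of a quantity on the two graphs. We have $\Delta n=0$, and faces of type $(1,0)$ contribute $0$ to the trace in Lemma~\ref{trace}. Hence $\Delta o=0$. The equations \eqref{euler} now read
\[2\Delta r+2\Delta g=0,\qquad -2\Delta r=4\Delta g.\]
So $\Delta r=0$, as required.

\emph{Case 2: one graph, say $\Gamma'$, has $(g,b,o)=(0,1,2)$.} Its only face has type $(m,0)$ for some $m\geq1$, and $n=m+3$. If $\Gamma$ has the same $(g,b,o)$, then $n$ determines $m$ and we are done. Assume that it does not. By (a), (b) and Proposition~\ref{punctures}, all faces of $\Gamma$ are marked and have winding number $0$. So $2b+4g+o=4$ by \eqref{euler}, which leaves only $(g,b,o)=(0,2,0)$. The two faces of $\Gamma$ have types $(p,0)$ and $(q,0)$, with $p+q=n=m+3$.

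If $m\geq2$, then (a) and (b), applied to $\Phi^{-1}$, show that the face of $\Gamma'$ corresponds to one of these two faces. The other has type $(3,0)$, so it must correspond to a second face of $\Gamma'$, which does not exist. Hence $m=1$. Again no face of $\Gamma$ can have type $(3,0)$, so $p=q=2$. This is the second exceptional case.
\end{proof}

\subsection{Examples and consequences}
When $b=1$, the winding number of the face is $4g-2+o$, by \eqref{euler}. So Theorem~\ref{main} gives the following.

\begin{corollary}
Fix $g\geq0$, $m\geq1$ and $o\geq1$. All graded skew-gentle algebras whose surface has genus $g$, one boundary component with $m$ marked points, no puncture and $o$ orbifold points are derived equivalent.
\end{corollary}

For example, the algebras $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$ of \cite{Am} all have $g=b=1$ and $\AG=\{(4,2)\}$, and no two of them are derived equivalent. Insert one special letter anywhere in each of their graphs. The three resulting algebras have $o=1$ and $\AG=\{(4,3)\}$, so they are derived equivalent.

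\begin{corollary}
An algebra $A(\Gamma)$ with $o(\Gamma)\geq1$ is derived equivalent to a connected graded gentle algebra if and only if $(o,\AG)$ is $(1,\{(2,-1)\})$ or $(2,\{(1,0)\})$.
\end{corollary}

\begin{remark}
The winding number around an orbifold point is $\pm1$. By the classification of line fields in \cite{LP}, when $o\geq1$ the pair $(o,\AG)$ therefore determines the orbifold with its line field, up to diffeomorphism and homotopy. So the graded orbifold is a complete derived invariant, apart from the two exceptions. This answers the question of \cite{AB}.
\end{remark}

To finish the classification, we determine which values occur. For gentle algebras of finite global dimension, related realisation results are proved in \cite{CT}.

\begin{proposition}\label{values}
Let $o\geq1$ and $g\geq0$. Let $(m_i,w_i)_{1\leq i\leq b}$ be pairs of integers such that the $m_i$ are nonnegative and not all zero, and $\sum_i(w_i-2)=4g-4+o$. Then these are the invariants of a graded skew-gentle algebra. They are the invariants of an ungraded one if and only if $m_i+w_i\geq0$ for all $i$, and $w_i\geq1$ whenever $m_i=0$.
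\end{proposition}

\begin{proof}
The graph \eqref{nf} proves the first claim. If $f=0$, then $m_c+w_c$ is the number of letters of $c$ that are not last, so the conditions are necessary.

Conversely, put $a_i=m_i+w_i$ and $m=\sum_im_i$, and assume that $a_1\geq\dots\geq a_b$. For each $i$, take an oriented polygon whose corners are $a_i$ \emph{plain} ones followed by $m_i$ \emph{marked} ones. We shall fold $o$ sides at their midpoints and glue the others in pairs, so that the result is connected and each vertex has exactly one marked corner. Cutting the cyclic order at each vertex at its marked corner then gives the required graph, with $f=0$.

First we attach the polygons one after the other. Suppose that the current polygon has consecutive plain corners, and at least two of them. Glue the side joining its last two plain corners to the side of the $i$-th polygon joining its last corner to its first. A merged corner is called marked if it contains a marked corner. No two marked corners merge, the plain corners stay consecutive, and their number changes by $a_i-2$. The final number of plain corners is $m+4g-2+o\geq0$. Since the $a_i$ do not increase, two plain corners are available at every step, except at the last one when the final number is $0$ and $a_b=1$. In that case $m=1$, and we glue a plain monogon to a bigon with one marked corner, which gives a marked monogon.

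Next, as long as the polygon has two marked corners or more, it also has a plain corner. Choose a marked corner next to a plain one, and glue its two sides together. This creates a vertex with one marked corner, and lowers both numbers of corners by one. We end with a $(4g+o)$-gon with one marked corner. Glue $4g$ consecutive sides in the standard pattern of genus $g$, and fold the other $o$ sides. All the remaining corners then form a single vertex.
\end{proof}

\section{Application to infinite dimensional algebras}

In this section we drop the assumption of finite dimension. The resulting algebras are called locally skew-gentle in \cite{LSV}, and they generate partially wrapped Fukaya categories of orbifolds \cite{BSW}.

An oriented cycle without relations corresponds to a \emph{cyclic} word $v$, which has no last letter. The words considered so far are called \emph{linear}. We unroll a cyclic word to a periodic word with letters $t^jh$, $j\in\Z$, and extend $f$ by $f(th)=f(h)+w_v$ for some integer $w_v$. Then $U_v$ is a graded free $k[t^{\pm1}]$-module, and $A(\Gamma)$ consists of the $t$-linear maps satisfying (A1) and (A2). The faces and their types are defined as before, using the first formula in \eqref{winding}. Let $W(\Gamma)$ be the multiset of the numbers $w_v$. The second equation in \eqref{euler} becomes
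\begin{equation}\label{euler2}
\sum_c(w_c-2)+\sum_{v\text{ cyclic}}(w_v-2)=4g-4+o.
\end{equation}
The algebra is finite dimensional exactly when there is no cyclic word, and this property is a derived invariant.

\begin{theorem}\label{infinite}
Let $\Gamma$ and $\Gamma'$ be graphs, each having both linear and cyclic words, with $o(\Gamma)\geq1$. Then $A(\Gamma)$ and $A(\Gamma')$ are Morita equivalent if and only if $o$, $\AG$ and $W$ agree.
\end{theorem}

\begin{proof}
\emph{Step 1: normal form.}
We slide $h$ along $h'=s(h)$ whenever $h\notin\{h',\overline{h'}\}$. The formulas of Lemma~\ref{slidefaces} show that slides preserve $\AG$, and also $w_v=\sum_{h\in v}\deg h$.

In the proof of Lemma~\ref{slide}, all maps are now $t$-linear. If $h$ lies in a cyclic word, let $N$ be the sum of the translates of $N_0=V_h\oplus\delta V_h$. Let $E'$ consist of the maps preserving $N$ whose component $N_0\to N_0$ lies in $R$. In Step 1 of that proof, the complex $\Hom(N,V_{\geq h}/N)$ becomes $\Hom(N_0,V_{\geq h}/(N\cap V_{\geq h}))$. In Step 2, the kernel becomes the complex of finitely supported maps $V_{<h}\to N_0$. Both are contractible because $N_0$ is, and the rest is unchanged.

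Now run the proof of Proposition~\ref{normal} with a linear root. Each cyclic word is reduced to a single letter $\bar r$, with $r$ in the root. The letter $r$ is a piece, since a letter on its left can be slid along $r$ and then along $\bar r$. So we obtain \eqref{nf} with one extra piece $r$ for each cyclic word $v$. We have $e_rAe_r=k[t_r]$, where $t_r$ is central of degree $w_v$ and annihilates all the other arrows. By \eqref{euler2}, this normal form depends only on $o$, $\AG$ and $W$ when $o\geq1$. This proves the ``if'' part.

\emph{Step 2: a finite dimensional model.}
Let $\Gamma^\circ$ be obtained from the normal form by removing the cyclic words and replacing each $r$ by a piece $z\bar z$ with $f(\bar z)-f(z)=1-w_v$. By \eqref{euler} and \eqref{euler2}, $\AG(\Gamma^\circ)$ is the union of $\AG(\Gamma)$ and of the pairs $(0,w_v)$.

Let $G$ be the sum of $(1-\sum_re_r)A$ and of the cones of the maps $t_r:P_r\to P_r$. The dg endomorphism algebra of such a cone is a $2\times2$ matrix algebra over $k[t_r]$. Its cohomology is spanned by the identity and the matrix unit of degree $1-w_v$ from the source to the target. The other components of $\End_A(G)$ have zero differential. Together with these two elements for each $r$, they span a quasi-isomorphic subalgebra, which is $A(\Gamma^\circ)$. So $\cC_0=\thick(G)$ is equivalent to $\per A(\Gamma^\circ)$.

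The right orthogonal of $G$ is the derived category of the flat localisation $\prod_rk[t_r^{\pm1}]$ of $A$. By the localisation theorem \cite[Theorem 2.1]{Ne}, $\cC_0$ is the kernel of the functor $\per A\to\prod_r\per k[t_r^{\pm1}]$, and the target is the idempotent completion of $\per A/\cC_0$.

\emph{Step 3: equivalences preserve $\cC_0$.}
Let $X$ be an object of $\per A\cap\pvd A$. The $t_r$ of nonzero degree act nilpotently on $H^*X$. Apply Fitting's lemma to those of degree $0$. It gives an orthogonal decomposition $\per A\cap\pvd A=\cC_0\times\cC_1$, where $\cC_1$ consists of sums of complexes of $k[t_r^{\pm1}]$-modules with $|t_r|=0$ and finite dimensional cohomology. Every nonzero $X\in\cC_1$ has $\Hom(X,X[1])\neq0$.

The category $\cC_0$ has no nontrivial orthogonal decomposition, since $A(\Gamma^\circ)$ is connected. For $\Gamma$, it contains the object $P_{y_1}^+$, whose graded endomorphism algebra is $k$. So a Morita equivalence between $A(\Gamma)$ and $A(\Gamma')$ identifies their subcategories $\cC_0$. Hence $A(\Gamma^\circ)$ and $A(\Gamma'^\circ)$ are Morita equivalent. These graphs have punctures, so by Theorem~\ref{main} they have the same $o$ and $\AG$.

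The equivalence also identifies the categories $\prod_r\per k[t_r^{\pm1}]$. Their factors correspond to the cyclic words, and $w_v\Z$ is the group of shifts fixing an indecomposable of the factor. Morphism spaces $\Hom^*$ between $\cC_0$ and $\per A$ are finite dimensional in both directions. So the sign of $w_v$ is read from $\Hom^*(P_r,P_r)=k[t_r]$, as at the end of the proof of Proposition~\ref{punctures}. Thus $W(\Gamma)=W(\Gamma')$. Removing the pairs $(0,w_v)$ gives $\AG(\Gamma)=\AG(\Gamma')$.
\end{proof}

\begin{remark}
If all words are cyclic, then every face is a puncture, and the algebra is neither finite dimensional nor homologically smooth. We do not classify these algebras. Theorems~\ref{main} and~\ref{infinite} cover all the other graphs with $o\geq1$. In particular they cover the algebras that are smooth or proper, which is the generality reached for gentle algebras in \cite{Op25}.
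\end{remark}

\end{document}
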